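\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ATC}{\mathrm{ATC}}
\newcommand{\acat}{\mathrm{acat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{On the analog topological complexity of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sequential analog topological complexities of every finite group to within a factor of three. We find their exact values for metanilpotent groups, for $\mathrm{GL}_n(\F_q)$ with $n\geq 8$, and for all but finitely many simple groups of Lie type not of type $A_1$. The answer is governed by the homology of complexes of $p$-subgroups. We also prove the conjecture of Knudsen and Weinberger that the analog and distributional invariants agree for all metrizable spaces.
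\end{abstract}

\maketitle

\section{Introduction}

A motion planner that chooses its route at random can depend continuously on its input even when no deterministic planner can. The number of routes that it needs is recorded by the analog category $\acat$ and the analog topological complexities $\ATC_r$ of Knudsen--Weinberger \cite{KW1}. With a different topology on measures, it is recorded by the distributional invariants of Dranishnikov--Jauhari \cite{DJ,Jau}. Writing $\ATC_r(G)=\ATC_r(BG)$ and $\ATC=\ATC_2$, we recall the two questions posed in \cite[\S1]{KW1}.

\begin{problem}
Give an algebraic description of $\ATC_r(G)$.
\end{problem}

\begin{conjecture}
A metrizable space has the same analog and distributional invariants.
\end{conjecture}

We prove the conjecture. We solve the problem up to a universal constant for all finite groups, and exactly for several large classes of them.

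For finite $G$, the main result of \cite{KW2} places $\acat(G)+1$ between $|P|$ and $3|P|$, where $P$ is a largest Sylow subgroup. It turns out that topological complexity sees much more of the group. Fix a prime $p$, and write $|G|_p$ for the order of a Sylow $p$-subgroup.

\begin{definition}\label{def:main}
Let $G$ be a finite group and $\cS(G)$ its poset of $p$-subgroups.
\begin{enumerate}
\item The \emph{degree} of $Q\in\cS(G)$ is
\[\deg_G(Q)=\sup\{n\mid \widetilde H_{n-1}(\cS(G)_{>Q};\F_p)\neq0\}\in\{-\infty,0,1,\ldots\}.\]
We write $s_p(G)$ for the largest degree of a $p$-subgroup.
\item A tuple $(Q_1,\ldots,Q_r)$ of $p$-subgroups is \emph{independent} if
\[\frac{|\bigcap_i g_iQ_ig_i^{-1}|}{|G|_p}\leq\prod_i\frac{|Q_i|}{|G|_p}\qquad\text{for all }g_1,\ldots,g_r\in G.\]
We write $h_{p,r}(G)$ for the largest value of $\sum_i\deg_G(Q_i)$ on an independent $r$-tuple.
\end{enumerate}
\end{definition}

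The number $s_p(G)$ is the mod $p$ cohomological dimension of the category of orbits with $p$-group isotropy. For a group of Lie type in characteristic $p$, it is the Lie rank. We set
\[L_r(G)=\max_{p\mid |G|}\ \max\{2,\,h_{p,r}(G)+1\}\cdot|G|_p^{\,r-1}.\]

\begin{theorem}\label{thm:range}
Suppose that the order of the finite group $G$ is not a prime power. For every $r\geq2$, we have
\[L_r(G)\leq \ATC_r(G)+1<3L_r(G).\]
For $r=2$, we also have
\[1\leq\frac{\ATC(G)+1}{\max_p\,(s_p(G)+1)|G|_p}\leq2.\]
\end{theorem}

The excluded case is easy: the method of \cite{KW2} gives $\ATC_r(G)+1=|G|^{r-1}$ for a $p$-group.\footnote{Accordingly, the bound $\ATC_r(G)\leq|G|-1$ stated in the arXiv version of \cite[Thm. 7.2]{KW1} should read $\ATC_r(G)\leq |G|^{r-1}-1$ when $r\geq3$.} The next result says that the lower bound is often exact, and that it is asymptotically exact for the powers of any group. Recall that a $p$-subgroup $Q$ is \emph{radical} if $N(Q)/Q$ has no nontrivial normal $p$-subgroup.

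\begin{theorem}\label{thm:values}
Let $r\geq2$, and let $G$ be as in Theorem \ref{thm:range}.
\begin{enumerate}
\item If $G$ is metanilpotent (for example nilpotent, supersolvable, or metabelian), then
\[\ATC_r(G)+1=\max_{p\mid|G|}\ \max\{2,\,s_p(G)+1\}\cdot|G|_p^{\,r-1},\]
and $s_p(G)$ is the largest $p$-rank of $N(Q)/Q$ for $Q$ a radical $p$-subgroup.
\item For every $n\geq8$ and every prime power $q$, we have
\[\ATC_r(\mathrm{GL}_n(\F_q))+1=n\,q^{(r-1)\binom n2}.\]
Apart from the groups $\mathrm{PSL}_2(\F_q)$ and finitely many others, every simple group $G$ of Lie type, of Lie rank $l$ in characteristic $p$, satisfies
\[\ATC_r(G)+1=(l+1)|G|_p^{\,r-1}.\]
\item If $G$ is symmetric or alternating of degree $n$, then, as $n\to\infty$,
\[\ATC_r(G)+1=\left(\tfrac n2+O(1)\right)|G|_2^{\,r-1}.\]
\item If $p$ is the prime for which $|G|_p$ is largest, then, as $n\to\infty$,
\[\ATC_r(G^n)+1=\left(h_{p,r}(G)\,n+O(1)\right)|G^n|_p^{\,r-1}.\]
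\end{enumerate}
\end{theorem}

In particular, the ratio of $\ATC$ to $\acat$ is unbounded on finite groups, whereas the classical invariants satisfy $\mathrm{TC}\leq2\,\mathrm{cat}$. We do not know whether $\ATC_r(G)+1=L_r(G)$ for every $G$ as in Theorem \ref{thm:range}.

Earlier information on $\ATC_r$ of finite groups consists of Dranishnikov's calculation of $\ATC$ for groups of prime order \cite{Dr}, the bound by the order of the group \cite{KW1}, and the estimates obtained from \cite{KW2} by comparison with the categories of $G^{r-1}$ and $G^r$, which leave a gap of a factor of about $|P|$. For torsion-free groups, see \cite{JK}. The use of the Sullivan conjecture in this subject is due to \cite{KW2}, where it is applied to one $p$-subgroup at a time. We apply it to a whole poset of $p$-subgroups at once, in the manner of Jackowski--McClure--Oliver \cite{JMO}, and we control the resulting obstructions using theorems of Grodal \cite{Gro} and Webb \cite{Webb}.

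Our last theorem settles the conjecture.

\begin{theorem}\label{thm:comparison}
Every continuous map with metric source has equal analog and distributional sectional category. In particular, $\acat(X)=\mathrm{dcat}(X)$ and $\ATC_r(X)=\mathrm{dTC}_r(X)$ for every path connected metrizable space $X$ and every $r\geq2$.
\end{theorem}

One inequality appears in \cite{Jau}. Equality was proven for proper maps and for finite groups in \cite{KW2}, and the general case is recorded as open in \cite{JK}.

\subsection{Conventions}
Groups are finite, and posets are identified with their nerves. The empty space has $\widetilde H_{-1}\neq0$, so a Sylow subgroup has degree $0$. Connected spaces are non-empty. A \emph{finite $\Gamma$-complex} is a simplicial set with an action of $\Gamma$ and finitely many nondegenerate simplices. We write $X_p^\wedge$ for the Bousfield--Kan $\F_p$-completion \cite{BK} and $X^{h\Gamma}$ for the space of homotopy fixed points.

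The space $\cP_n(E)$ consists of the probability measures on $E$ supported on at most $n$ points, with the quotient topology of \cite{KW1}. The analog sectional category of $f:E\to B$ is the least $n$ for which there is a continuous map $\sigma:B\to\cP_{n+1}(E)$ with $\supp\sigma(b)\subseteq f^{-1}(b)$ for all $b$. The based path fibration gives $\acat(X)$, and evaluation $X^{[0,1]}\to X^r$ at $r$ equally spaced times gives $\ATC_r(X)$.

\section{The analog complexity of a group}\label{section:complexity}

In this section, we reduce the calculation to a problem at each prime. Fix $r\geq2$. Let $\Gamma=G^r$, and let $S$ be the $\Gamma$-set of cosets of the diagonal subgroup, with base point $e$. The product of any $r-1$ of the factors of $\Gamma$ acts freely on $S$.

Let $X_N$ be the poset of non-empty subsets of $S$ with at most $N$ elements. It is the barycentric subdivision of $\cP_N(S)$, the $(N-1)$-skeleton of the simplex on $S$. For a prime $p$ dividing $|G|$, we choose a Sylow $p$-subgroup $P\leq G$ and write
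\[m=|P|^{r-1},\qquad a_p=\min\{N\mid ((X_N)_p^\wedge)^{h\Gamma}\neq\varnothing\}.\]

\begin{proposition}\label{prop:local}
If $|G|$ is not a prime power, then $\ATC_r(G)+1=\max_p a_p$, and $a_p\geq2m$ for each $p$.
\end{proposition}

The starting point is the formula
\begin{equation}\label{eq:hfp}
\ATC_r(G)+1=\min\{N\mid X_N^{h\Gamma}\neq\varnothing\}
\end{equation}
of \cite[\S2]{KW2}. It holds because the evaluation fibration of $BG$ is fiber homotopy equivalent to the covering $E\Gamma\times_\Gamma S\to B\Gamma$, and applying $\cP_N$ fiberwise gives the bundle $E\Gamma\times_\Gamma\cP_N(S)$. We also need the generalized Sullivan conjecture and a standard local-to-global principle.

\begin{theorem}[\cite{Car,DMN}]\label{thm:sullivan}
If $R$ is a $p$-group and $X$ a finite $R$-complex, then the natural map $(X^R)_p^\wedge\to(X_p^\wedge)^{hR}$ is a weak equivalence.
\end{theorem}

Since $\Gamma$ acts transitively on $S$, we have $X_N^\Gamma\neq\varnothing$ exactly when $N\geq|S|$. This gives the value for $p$-groups quoted in the introduction.

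\begin{lemma}\label{lem:global}
Let $X$ be a simply connected finite $\Gamma$-complex. If $X_p^\wedge$ has a homotopy fixed point for every $p$ dividing $|\Gamma|$, then so does $X$.
\end{lemma}
\begin{proof}
Set $Y=\prod X_p^\wedge$ and $\Lambda=\prod\Z_p$, with $p$ ranging over the prime divisors of $|\Gamma|$. Pull back the map of Borel constructions $X_{h\Gamma}\to Y_{h\Gamma}$ along a homotopy fixed point of $Y$. We obtain a fibration over $B\Gamma$ whose fiber $F$ is the homotopy fiber of $X\to Y$, and it suffices to find a section.

The space $F$ is connected and simple, because $X$ and $Y$ are simply connected. Since $\pi_iY=\pi_iX\otimes\Lambda$, the group $\pi_iF$ is an extension of $\mathrm{Tor}(\pi_iX,\Lambda/\Z)$ by $\pi_{i+1}X\otimes\Lambda/\Z$. Multiplication by $|\Gamma|$ is invertible on $\Lambda/\Z$, hence on $\pi_iF$, so the obstruction groups $H^{i+1}(\Gamma;\pi_iF)$ vanish.
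\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose that $N<2m$ and that $(X_N)_p^\wedge$ has a homotopy fixed point. The orbits of $R=P^{r-1}\times1$ on $S$ have size $m$, so $X_N^R$ is either empty or the discrete set of these orbits. The weak equivalence
\[(X_N^R)_p^\wedge\to\Map(E\Gamma,(X_N)_p^\wedge)^R\]
is equivariant for the last factor $G$ of $\Gamma$, which fixes a point of the target. Passing to path components, we find that this factor preserves an $R$-orbit. It acts freely on that orbit, so $|G|$ divides $m$, a contradiction. Thus $a_p\geq2m$.

It follows that $X_N$ is simply connected for $N=\max_pa_p$, so $\ATC_r(G)+1\leq\max_pa_p$ by \eqref{eq:hfp} and Lemma \ref{lem:global}. The equivariant maps $X_N\to(X_N)_p^\wedge$ give the opposite inequality.
\end{proof}

\section{Subgroup complexes}\label{section:subgroups}

In this section, $\Gamma$ is any finite group, $p$ is a prime, and $X$ is a finite $\Gamma$-complex. We give one necessary and two sufficient conditions for $X_p^\wedge$ to have a homotopy fixed point.

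The necessary condition says that homology in a poset of $p$-subgroups has to be accounted for by the simplices of $X$ and their stabilizers $\Gamma_\sigma$. For contractible complexes and groups of Lie type, related bounds on dimension appear in \cite{LN}.

\begin{proposition}\label{prop:necessary}
Suppose that $(X_p^\wedge)^{h\Gamma}\neq\varnothing$. Let $\cC\subseteq\cS(\Gamma)$ be a subposet with least element $Q$. If $\widetilde H_{n-1}(\cC_{>Q};\F_p)\neq0$, then, for some $j$, there is a nondegenerate $j$-simplex $\sigma$ of $X^Q$ such that
\[\widetilde H_{n-j-1}(\cC_{>Q}\cap\cS(\Gamma_\sigma);\F_p)\neq0.\]
\end{proposition}
\begin{proof}
A homotopy fixed point is a point common to the spaces $\Map(E\Gamma,X_p^\wedge)^R$ for $R\in\cC$, so the homotopy limit of these spaces is non-empty. By Theorem \ref{thm:sullivan}, so is the homotopy limit of the spaces $(X^R)_p^\wedge$. In other words, there are maps $\cC_{\geq R}\to(X^R)_p^\wedge$ natural in $R$.

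The completion of a simplicial set $Z$ maps naturally to the bottom of its Bousfield--Kan tower, which consists of the elements of $\F_p[Z]$ with coefficient sum $1$. Composing with this map and extending linearly, we obtain natural maps of normalized mod $p$ chain complexes
\begin{equation}\label{eq:splitting}
C_*(\cC_{\geq R})\to C_*(X^R)\to\F_p
\end{equation}
whose composite is the augmentation. The composite is a quasi-isomorphism, since $\cC_{\geq R}$ is a cone.

For a contravariant functor $D$ from $\cC$ to chain complexes, let $T(D)$ be the total complex of the double complex with $k$th column
\[\bigoplus_{Q=R_0<R_1<\cdots<R_k}D(R_k).\]
The horizontal differential is the alternating sum of the maps omitting $R_i$ for $1\leq i\leq k$. The functor $T$ preserves objectwise quasi-isomorphisms, and $H_nT(\F_p)=\widetilde H_{n-1}(\cC_{>Q};\F_p)$. It therefore follows from \eqref{eq:splitting} that $H_nT(D)\neq0$ for $D(R)=C_*(X^R)$.

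Filter this last complex by the skeleta of $X$. The associated graded complex has one summand for each nondegenerate simplex $\sigma$ of $X^Q$, namely the augmented chain complex of $\cC_{>Q}\cap\cS(\Gamma_\sigma)$ shifted up by $\dim\sigma+1$. One of these summands must have homology in degree $n$.
\end{proof}

For the sufficient conditions, let $\cO$ be the category of orbits $\Gamma/Q$ with $Q\in\cS(\Gamma)$, the trivial subgroup included. A \emph{carrier} is a subfunctor of the contravariant functor $\Gamma/Q\mapsto X^Q$. Explicitly, it is a choice of subcomplexes $A(Q)\subseteq X^Q$ such that $A(R)\subseteq A(Q)$ for $Q\leq R$ and $A(\gamma Q\gamma^{-1})=\gamma A(Q)$.

\begin{proposition}\label{prop:sufficient}
The space $(X_p^\wedge)^{h\Gamma}$ is non-empty in each of the following cases.
\begin{enumerate}
\item There is a carrier $A$ such that each $A(Q)$ is $\max\{0,\deg_\Gamma(Q)-1\}$-connected.
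\item There are carriers $A_2\subseteq A_3\subseteq\cdots$ with simply connected values such that $A_i(Q)\to A_{i+1}(Q)$ is nullhomotopic whenever $\deg_\Gamma(Q)>i$.
\end{enumerate}
\end{proposition}

Before the proof, we collect some known facts in the language of degrees.

\begin{lemma}\label{lem:degree}
Let $Q\in\cS(\Gamma)$ and $W=N_\Gamma(Q)/Q$.
\begin{enumerate}
\item We have $\deg_\Gamma(Q)=\deg_W(1)$. This number is at most the $p$-rank of $W$, and it is $-\infty$ unless $Q$ is radical.
\item If $Q$ is radical and $W$ is solvable, then $\deg_\Gamma(Q)$ is the $p$-rank of $W$.
\item If $\Gamma=\prod_i G_i$, then every radical subgroup is a product $\prod_iQ_i$ with $Q_i\leq G_i$. For any such product of $p$-subgroups, $\deg_\Gamma(\prod_iQ_i)=\sum_i\deg_{G_i}(Q_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $R\mapsto N_R(Q)/Q$ is a homotopy equivalence $\cS(\Gamma)_{>Q}\to\cS(W)_{>1}$. By \cite[Props. 2.1, 2.4, 2.6]{Qui}, the target is equivalent to its subposet of elementary abelian subgroups, it is contractible if $W$ has a nontrivial normal $p$-subgroup, and it converts products of groups into joins. This proves (1) and the formula in (3).

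Under the assumptions of (2), the poset of nontrivial elementary abelian subgroups has nonzero integral homology in its top dimension \cite[Thm. 12.1]{Qui}. That homology is free, so it survives mod $p$.

Finally, let $\widehat Q$ be the product of the projections of $Q\leq\prod_iG_i$. If $\widehat Q\neq Q$, then $N_{\widehat Q}(Q)/Q$ is a nontrivial normal $p$-subgroup of $W$.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $M$ be a contravariant functor from $\cO$ to $\Z_p$-modules. If $M(\Gamma/Q)=0$ whenever $\deg_\Gamma(Q)\geq n$, then $\lim^nM=0$.
\end{lemma}
\begin{proof}
After filtering $M$, we may assume that it is concentrated on the conjugates of a single $Q$, of degree less than $n$. Let $W=N_\Gamma(Q)/Q$, and let $\mathrm{St}$ be the augmented chain complex of $\cS(W)_{>1}$ over $\Z_p$. Grodal's theorem \cite[Thm. 1.2]{Gro} gives
\begin{equation}\label{eq:grodal}
{\lim}^nM\cong H^{n-1}\mathrm{Hom}_W(\mathrm{St},M(\Gamma/Q)).
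\end{equation}
By Webb's theorem \cite[Thm. 2.7.1]{Webb}, $\mathrm{St}$ is chain homotopy equivalent to a bounded complex of finitely generated projective $\Z_p[W]$-modules. If the top term of this complex lies in degree at least $n-1$, then the top differential is injective mod $p$. It is then split injective mod $p$, since $\F_p[W]$ is self-injective, and hence split injective by Nakayama's lemma. We may therefore cancel terms until the complex is concentrated in degrees less than $n-1$.
\end{proof}

Taking $M(\Gamma/Q)=\F_p[W]$ in \eqref{eq:grodal} shows that the lemma is sharp. Thus $s_p(\Gamma)$ is the projective dimension of the constant functor $\F_p$ among functors from $\cO^{\mathrm{op}}$ to $\F_p$-vector spaces. Restriction to a subgroup is exact and preserves projectives, so
\begin{equation}\label{eq:monotone}
s_p(H)\leq s_p(\Gamma)\qquad\text{for }H\leq\Gamma.
\end{equation}

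We use obstruction theory for diagrams in the following form \cite{DK,Woj}. Let $F$ be a diagram of connected simple spaces, with Postnikov sections $\tau_iF$. For $i\geq1$, a point of $\holim\tau_{i-1}F$ lifts to $\holim\tau_iF$ if and only if a class in $\lim^{i+1}\pi_iF$ vanishes, and this class is natural in $F$. In particular, $\holim F\neq\varnothing$ if all of these groups vanish.

\begin{proof}[Proof of Proposition \ref{prop:sufficient}]
It suffices to find a carrier $A$ with $\holim A_p^\wedge\neq\varnothing$. Indeed, the natural maps $A(Q)_p^\wedge\to(X_p^\wedge)^Q$ then yield an equivariant map
\[\mathrm{hocolim}_{\cO}\,\Gamma/Q\to X_p^\wedge.\]
The source is the nerve of the category of pointed orbits, which has the initial object $(\Gamma/1,1)$. The source is thus contractible, so it has a homotopy fixed point, and so does the target.

For (1), recall that $Z_p^\wedge$ is the limit of a natural tower of fibrations
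\[\cdots\to Z_1\to Z_0\to Z_{-1}=\mathrm{pt}.\]
If $Z$ is $k$-connected with $k\geq0$, then the fibers in this tower are equivalent to $k$-connected simplicial $\F_p$-modules \cite[I.6.1, X.6.3]{BK}. Suppose given a point of $\holim A(-)_{j-1}$. The homotopy fiber of $\holim A(-)_j$ over this point is the homotopy limit of a diagram $F$ whose values are equivalent to the fibers of $A(Q)_j\to A(Q)_{j-1}$. These values are connected and simple, and $\pi_iF$ is a functor to $\F_p$-modules vanishing at every $Q$ of degree at least $i+1$. By Lemma \ref{lem:limits}, we have $\holim F\neq\varnothing$. The given point therefore lifts, and induction on $j$ produces a point of $\holim A_p^\wedge$.

For (2), write $B_i=(A_i)_p^\wedge$. The values of $B_i$ are simply connected, with homotopy groups $\pi_*A_i(Q)\otimes\Z_p$. We show by induction that $\holim\tau_{i-1}B_i\neq\varnothing$, the case $i=2$ being trivial. Given a point of this space, consider its image in $\holim\tau_{i-1}B_{i+1}$. By naturality, the obstruction to lifting the latter point lies in the image of
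\[{\lim}^{i+1}\pi_iB_i\to{\lim}^{i+1}\pi_iB_{i+1}.\]
The image of $\pi_iB_i\to\pi_iB_{i+1}$ is a functor vanishing at every $Q$ of degree at least $i+1$. The displayed map is thus zero by Lemma \ref{lem:limits}, completing the induction. For large $i$, no subgroup has degree greater than $i$, so there are no further obstructions, and $\holim B_i\neq\varnothing$.
\end{proof}

\section{Proofs of the main results}\label{section:proofs}

We return to the notation of Section \ref{section:complexity}, assuming that $|G|$ is not a prime power. We identify an $r$-tuple of $p$-subgroups of $G$ with the subgroup $Q=\prod_iQ_i$ of $\Gamma$, and we write $\deg(Q)=\sum_i\deg_G(Q_i)$. By Lemma \ref{lem:degree}, this is the degree of $Q$ in $\Gamma$, and all other $p$-subgroups of $\Gamma$ have degree $-\infty$.

The stabilizer in $Q$ of $(g_1^{-1},\ldots,g_r^{-1})e$ is isomorphic to $\bigcap_ig_iQ_ig_i^{-1}$. The smallest $Q$-orbit in $S$ therefore has size $m\lambda(Q)$, where
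\[\lambda(Q)=\min_{g_1,\ldots,g_r}\ \frac{|P|}{|\bigcap_ig_iQ_ig_i^{-1}|}\prod_i\frac{|Q_i|}{|P|}.\]
This formula defines a power of $p$ for tuples of any length. It equals $1$ for tuples of length $1$, and it is unchanged by appending $P$. Under concatenation, we have
\begin{equation}\label{eq:submultiplicative}
\lambda(Q,Q')\leq\lambda(Q)\lambda(Q'),
\end{equation}
since the optimal intersections $D$ and $D'$ may be conjugated into $P$, where $[P:D\cap D']\leq[P:D][P:D']$. Thus $\lambda(Q)\leq1$, with equality exactly when $Q$ is independent. Let $\lambda_i$ be the largest value of $\lambda$ on an $r$-tuple of degree at least $i$, or $0$ if there is no such tuple.

Call a tuple of subgroups of $P$ \emph{transverse} if $[P:\bigcap_iQ_i]=\prod_i[P:Q_i]$, that is, if $P$ acts transitively on $\prod_iP/Q_i$. Let $t$ be the largest degree of a transverse $r$-tuple, and abbreviate $s=s_p(G)$ and $h=h_{p,r}(G)$. We have
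\begin{equation}\label{eq:chain}
s\leq h\leq t\leq\min\{rs,\log_p|P|\}.
\end{equation}
Indeed, $(Q_1,P,\ldots,P)$ is always independent, an independent tuple becomes transverse when its entries are conjugated into $P$, and $\deg_G(Q_i)\leq\log_p[P:Q_i]$ by Lemma \ref{lem:degree}.

Theorems \ref{thm:range} and \ref{thm:values} both rest on the following estimates.

\begin{theorem}\label{thm:one prime}
For each prime $p$ dividing $|G|$, we have
\begin{enumerate}
\item $a_p\geq\max\{2,h+1\}\,m$;
\item $a_p\leq\max\{2,t+1\}\,m$;
\item $a_p\leq(3+\sum_{i\geq3}\lambda_i)\,m$.
\end{enumerate}
In particular, if $t=s$, then $a_p=\max\{2,s+1\}\,m$.
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:local}, it suffices to show that $a_p\geq(h+1)m$. Let $N=a_p$, let $Q$ be an independent tuple of degree $h$, and let $\cC=\prod_i\cS(G)_{\geq Q_i}$. The poset $\cC_{>Q}$ is homeomorphic to the join of the posets $\cS(G)_{>Q_i}$ \cite[Prop. 1.9]{Qui}, so it has homology in degree $h-1$. Proposition \ref{prop:necessary} now provides a simplex $\sigma$ of $X_N^Q$, which is a chain $F_0\subsetneq\cdots\subsetneq F_j$ of non-empty $Q$-invariant subsets of $S$. Let $\Omega$ be the set of $Q$-orbits in $F_j$. Each has at least $m$ elements, and $|F_j|\leq N$, so it is enough to show that $|\Omega|\geq h+1$.

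Let $H_i$ be the intersection of $\Gamma_\sigma$ with the $i$th factor of $\Gamma$, and set $W_i=N_{H_i}(Q_i)/Q_i$. The poset $\cC_{>Q}\cap\cS(\Gamma_\sigma)$ is the join of the posets $\cS(H_i)_{>Q_i}$, so our choice of $\sigma$ implies that
\[\sum_i\deg_{H_i}(Q_i)\geq h-j.\]
By Lemma \ref{lem:degree}, no $W_i$ has a nontrivial normal $p$-subgroup, and $W=\prod_iW_i$ contains an elementary abelian $p$-subgroup $E$ of rank at least $h-j$.

We claim that $E$ acts faithfully on $\Omega$. Let $K$ be the kernel of the action of $W$. The preimage of $K\cap W_i$ in the $i$th factor of $\Gamma$ acts freely on a $Q$-orbit, so it is a $p$-group. Since $K\cap W_i$ is normal in $W_i$, it is trivial. Thus $[K,W_i]=1$ for all $i$, and $K$ lies in the center $\prod_iZ(W_i)$ of $W$. This center has order prime to $p$, which proves the claim.

Let the orbits of $E$ on $\Omega$ have sizes $p^{e_1},\ldots,p^{e_k}$. Since $E$ preserves the chain $\sigma$, we have $k\geq j+1$. Since $E$ is abelian and acts faithfully, its order is at most the product of these sizes. We conclude that
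\[h-j\leq\sum_{u=1}^k e_u\leq\sum_{u=1}^k(p^{e_u}-1)\leq|\Omega|-j-1,\]
as required.

\smallskip
For the upper bounds, note that $X_N^Q$ is the barycentric subdivision of the simplicial complex whose vertices are $Q$-orbits and whose faces are the sets of orbits of total size at most $N$. Consider the subcomplex spanned by a non-empty collection of orbits, each of size at most $N/k$. It contains the $(k-1)$-skeleton of the simplex on that collection, so it is $(k-2)$-connected.

\smallskip
(2) Let $N=\max\{2,t+1\}\,m$. For any $Q\in\cS(\Gamma)$, the set
\[S(Q)=\{\gamma e\mid\gamma^{-1}Q\gamma\leq P^r\}\]
is non-empty and $Q$-invariant. It shrinks as $Q$ grows, and it is compatible with conjugation. The posets $A(Q)=\{F\in X_N^Q\mid F\subseteq S(Q)\}$ therefore form a carrier. Each $Q$-orbit in $S(Q)$ lies in a translate of $P^re$, which has size $m$, so $A(Q)$ is connected. By Proposition \ref{prop:sufficient}(1), it remains to show that, if $\deg(Q)\geq0$, then each such orbit has size at most $N/(\deg(Q)+1)$.

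After conjugating, we may assume that $Q=\prod_iQ_i$ with $Q_i\leq P$ and that the orbit is $Qe$. Writing $D_0=P$ and $D_i=D_{i-1}\cap Q_i$, we have
\[|Qe|=m\prod_{i=1}^r\frac{[D_{i-1}:D_i]}{[P:Q_i]}.\]
The $i$th factor is $1$ if $D_{i-1}Q_i=P$, and it is at most $1/p$ otherwise. Suppose that the second alternative holds for $j$ indices. Replacing the entries at these indices by $P$ can only enlarge the $D_i$, so it produces a transverse tuple. Hence $\deg(Q)\leq t+js\leq(j+1)t$, and
\[(\deg(Q)+1)\,|Qe|\leq(j+1)(t+1)\,p^{-j}m\leq N.\]

\smallskip
(3) Set $N_2=3m$ and $N_{i+1}=N_i+m\lambda_{i+1}$, and let $N$ be the eventual value of this sequence. Let $A_i(Q)$ be the subcomplex of $X_{N_i}^Q$ spanned by the orbits of size at most $m$. These are nested carriers in $X_N$, and their values are simply connected because $N_i\geq3m$. If $\deg(Q)>i$, then $Q$ has an orbit $O$ of size at most $m\lambda_{i+1}$. The inclusions $F\subseteq F\cup O\supseteq O$ then give a nullhomotopy of $A_i(Q)\to A_{i+1}(Q)$, and Proposition \ref{prop:sufficient}(2) applies.
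\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By Proposition \ref{prop:local}, we may argue one prime at a time. The lower bounds follow from Theorem \ref{thm:one prime}(1) and \eqref{eq:chain}. For $r=2$, Theorem \ref{thm:one prime}(2) gives $a_p\leq\max\{2,2s+1\}\,m\leq2(s+1)m$.

For general $r$, we claim that $\lambda_i\leq p^{-j}$ whenever $i>(2j-1)h$ and $j\geq1$. Read a tuple of degree at least $i$ from left to right, closing a block as soon as its degree exceeds $h$. Each closed block has degree at most $h+s\leq2h$, and the remainder has degree at most $h$, so there are at least $j$ closed blocks. None is independent, since otherwise appending copies of $P$ would contradict the definition of $h$. The claim follows from \eqref{eq:submultiplicative}. Theorem \ref{thm:one prime}(3) now gives
\[\frac{a_p}{m}\leq\max\{3,h+1\}+\frac{2h}{p-1}<3\max\{2,h+1\}.\qedhere\]
\end{proof}

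The exact values come from two situations in which $t=s$.

\begin{lemma}\label{lem:solvable}
If $G$ is solvable and has a normal subgroup $K$ of order prime to $p$ such that $KP$ is normal, then $t=s$.
\end{lemma}
\begin{proof}
Since $\cS(G)=\cS(KP)$, we may assume that $G=K\rtimes P$. For $Q\leq P$, we then have
\[N_G(Q)/Q\cong C_K(Q)\rtimes N_P(Q)/Q.\]
The largest normal $p$-subgroup of this group is $N_{\overline Q}(Q)/Q$, where $\overline Q=C_P(C_K(Q))\geq Q$. Thus $Q$ is radical if and only if $\overline Q=Q$. The operation $Q\mapsto\overline Q$ preserves inclusions, so an intersection of radical subgroups contained in $P$ is radical.

Let $(Q_1,\ldots,Q_r)$ be transverse of degree $t$. Its entries are radical, hence so is $D=\bigcap_iQ_i$. The automorphism group $N_P(D)/D$ of the $P$-set $P/D\cong\prod_iP/Q_i$ contains $\prod_iN_P(Q_i)/Q_i$. By Lemma \ref{lem:degree}(2), it follows that $s\geq\deg_G(D)\geq t$.
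\end{proof}

By a group of Lie type, we mean the fixed points of a Steinberg endomorphism of a connected reductive group, or a quotient of this finite group by central semisimple elements. Its Lie rank is the rank of its $BN$-pair.

\begin{lemma}\label{lem:lie}
If $G$ is of Lie type in characteristic $p$, with Lie rank $l$, then $t=s=l$.
\end{lemma}
\begin{proof}
Take $P$ to be the unipotent radical of a Borel subgroup $B$. By the Borel--Tits theorem, the radical $p$-subgroups are the unipotent radicals of parabolic subgroups \cite[\S3.1]{GLS}. If the unipotent radical of a parabolic subgroup lies in $P$, then that parabolic contains $B$, as one sees by comparing roots for a common maximal torus. The radical subgroups contained in $P$ are thus the standard ones $U_I$, indexed by the subsets $I$ of the $l$ simple reflections. They decrease strictly as $I$ grows, and $U_\varnothing=P$.

The poset of nontrivial $p$-subgroups of $N(U_I)/U_I$ is equivalent to its building \cite[\S3]{Qui}. By the Solomon--Tits theorem, the building has nonzero reduced homology exactly in degree $|I|-1$. Hence $\deg_G(U_I)=|I|$ and $s=l$.

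Any two entries $U_I$ and $U_J$ of a transverse tuple satisfy $P=U_IU_J\subseteq U_{I\cap J}$, so $I\cap J=\varnothing$. It follows that $t\leq l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
We use Proposition \ref{prop:local} throughout. To discard a prime $\ell$, we use the following consequence of Theorem \ref{thm:one prime}(2) and \eqref{eq:chain}:
\begin{equation}\label{eq:crude}
a_\ell\leq(1+\log_2|G|_\ell)\,|G|_\ell^{\,r-1}.
\end{equation}

(1) Let $H$ be a nilpotent normal subgroup with nilpotent quotient. For each $p$, the Hall $p'$-subgroup $K$ of $H$ is normal in $G$, and so is $KP=HP$. Now apply Lemma \ref{lem:solvable}, Theorem \ref{thm:one prime}, and Lemma \ref{lem:degree}(2).

\smallskip
(2) By Lemma \ref{lem:lie} and Theorem \ref{thm:one prime}, the asserted value is $a_p$ for the defining characteristic $p$. Let $n$ be the dimension of a maximal torus of the algebraic group, $W$ its Weyl group, and $q$ the usual parameter, so that $|G|_p=q^\nu$ with $\nu$ the number of positive roots. For $\ell\neq p$, a Sylow $\ell$-subgroup normalizes a maximal torus stable under the Steinberg endomorphism \cite[II.5.19]{SS}. Therefore $|G|_\ell\leq(q+1)^n|W|_\ell$.

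For $\mathrm{GL}_n(\F_q)$, we have $|W|_\ell\leq2^n$, so $|G|_\ell\leq(2q+2)^n\leq q^{3n}$. By \eqref{eq:crude},
\[a_\ell\leq3nq\cdot q^{3n(r-1)}\leq n\,q^{(3n+3)(r-1)}.\]
This is at most $a_p$, since $3n+3\leq\binom n2$ for $n\geq8$.

For a simple group other than $\mathrm{PSL}_2(\F_q)$, we have $n\geq2$, $|W|_\ell\leq4^n$, and $\nu\geq n(n+1)/2$. Setting $b=(4q+4)^n$, we have $|G|_\ell\leq b$, and $(1+\log_2b)\,b\leq q^{n(n+1)/2}$ for all but finitely many pairs $(n,q)$. Outside these cases, \eqref{eq:crude} gives $a_\ell\leq a_p$ for every $r\geq2$.

\smallskip
(3) We have $|G|_2\geq2^{n-1}/(n+1)$, while $|G|_\ell\leq3^{n/2}$ for odd $\ell$. By \eqref{eq:crude}, only $p=2$ matters for large $n$.

For the lower bound, the complex of matchings on $2k+1$ points has nonzero homology in its top dimension $k-1$ \cite{Bouc}. Sending a matching to the group generated by its transpositions embeds the face poset of this complex in the poset of nontrivial elementary abelian $2$-subgroups of $\Sigma_{2k+1}$. The latter also has dimension $k-1$, so $s_2(\Sigma_{2k+1})\geq k$. Since $G$ contains $\Sigma_{n-2}$, we obtain $h\geq s\geq n/2-2$ from \eqref{eq:monotone}, and Theorem \ref{thm:one prime}(1) applies.

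For the upper bound, let $Q$ be a tuple with $\deg(Q)\geq0$. Choose $R_i\leq N_G(Q_i)$ with $R_i/Q_i$ elementary abelian of rank $\deg_G(Q_i)$, and conjugate each pair so that $R_i\leq P$. The group $\bigcap_iR_i/\bigcap_iQ_i$ is an abelian quotient of a $2$-subgroup of $\Sigma_n$, so its order is at most $2^{\lfloor n/2\rfloor}$ by \cite{KP}. Hence
\[[P:\textstyle\bigcap_iQ_i]\leq2^{\lfloor n/2\rfloor}\prod_i[P:R_i]=2^{\lfloor n/2\rfloor-\deg(Q)}\prod_i[P:Q_i].\]
Thus $\lambda_i\leq\min\{1,2^{\lfloor n/2\rfloor-i}\}$, and Theorem \ref{thm:one prime}(3) gives $a_2\leq(n/2+2)\,m$ for $n\geq4$.

\smallskip
(4) By \eqref{eq:crude}, only the prime $p$ matters for large $n$. We continue to write $h$ and $s$ for the invariants of $G$. By Lemma \ref{lem:degree}(3), an $r$-tuple of non-negative degree in $G^n$ is a product of $n$ such tuples in $G$. Under such products, degrees add and the values of $\lambda$ multiply. Hence $h_{p,r}(G^n)=nh$, which gives the lower bound.

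Each of the $n$ tuples has degree at most $rs$. If the total degree exceeds $nh+(j-1)rs$, then at least $j$ of them fail to be independent, so $\lambda\leq p^{-j}$. Theorem \ref{thm:one prime}(3), applied to $G^n$, gives the upper bound
\[\left(nh+3+\frac{rs}{p-1}\right)|G^n|_p^{\,r-1}.\qedhere\]
\end{proof}

\section{Analog vs. distributional}\label{section:comparison}

We turn to Theorem \ref{thm:comparison}, whose proof does not use the preceding sections. For a metric space $(E,d)$, let $\cP_n(E)_{\mathrm{LP}}$ be the set $\cP_n(E)$ with the L\'evy--Prokhorov metric. The distributional invariants are obtained by using this space in place of $\cP_n(E)$.

The identity $\cP_n(E)\to\cP_n(E)_{\mathrm{LP}}$ is always continuous, and it is a homeomorphism for compact $E$ \cite[Lem. 5.3]{KW2}. Dranishnikov has remarked, without proof, that it is a homotopy equivalence for locally finite complexes \cite{Dr}. In general its inverse is discontinuous, because a convergent sequence in $\cP_n(E)_{\mathrm{LP}}$ may have atoms of vanishing mass that leave every compact set. We show that such atoms can be discarded continuously.

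\begin{proposition}\label{prop:cutoff}
For any metric space $E$ and $n\geq1$, there is a continuous map $\rho:\cP_n(E)_{\mathrm{LP}}\to\cP_n(E)$ such that $\supp\rho(\mu)\subseteq\supp\mu$ for all $\mu$.
\end{proposition}
\begin{proof}
For $x\in E$, $\mu\in\cP_n(E)$, and $0<\epsilon\leq1$, define
\[b_\epsilon(x,\mu)=\int\max\left\{0,1-\frac{d(x,y)}{\epsilon}\right\}d\mu(y),\qquad\theta(x,\mu)=\inf_{0<\epsilon\leq1}\frac{b_\epsilon(x,\mu)}{\epsilon}.\]
We have $\mu(x)\leq\theta(x,\mu)\leq1$. If $\mu(x)\geq c>0$, then the infimum may be taken over $[c,1]$, since the ratio exceeds $1$ for $\epsilon<c$.

Set $w=\max\{0,\theta-\frac1{2n}\}$, and let $\rho(\mu)$ be the normalization of the measure
\[\sum_{x\in\supp\mu}\mu(x)\,w(x,\mu)\,\delta_x.\]
Some atom of $\mu$ has mass at least $1/n$, so this measure has total mass at least $1/(2n^2)$. Thus $\rho$ is well defined, and it has the required effect on supports.

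The source of $\rho$ is metric. To prove continuity, it therefore suffices to show that every convergent sequence $\mu_k\to\mu$ has a subsequence along which $\rho(\mu_k)\to\rho(\mu)$. Write $\mu_k=\sum_{i=1}^nt_{ik}\delta_{x_{ik}}$. Since $\supp\mu$ is finite, we may pass to a subsequence and find $I\subseteq\{1,\ldots,n\}$ and $0<\eta\leq1$ with the following properties:
\begin{enumerate}
\item $t_{ik}\to t_i$ for every $i$;
\item for $i\in I$, the points $x_{ik}$ converge to a point $x_i\in\supp\mu$;
\item for $i\notin I$, the points $x_{ik}$ stay at distance at least $2\eta$ from $\supp\mu$.
\end{enumerate}
For $x\in\supp\mu$ and $\epsilon>0$, L\'evy--Prokhorov convergence gives $\mu(x)\leq\mu_k(B(x,\epsilon))+\epsilon$ for large $k$. Hence $\mu(x)$ is at most the sum of the $t_i$ with $i\in I$ and $x_i=x$. Comparing total masses, we find that $\mu=\sum_{i\in I}t_i\delta_{x_i}$ and that $t_i=0$ for $i\notin I$.

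Consider the new weights $u_{ik}=t_{ik}w(x_{ik},\mu_k)$. If $i\notin I$, then, for large $k$,
\[\theta(x_{ik},\mu_k)\leq\frac{b_\eta(x_{ik},\mu_k)}{\eta}\leq\frac1\eta\sum_{j\notin I}t_{jk}.\]
The right side tends to $0$, so $u_{ik}$ is eventually equal to $0$.

If $i\in I$, we claim that $u_{ik}\to t_iw(x_i,\mu)$. For $t_i=0$, this holds because $w\leq1$. For $t_i>0$ and large $k$, the infima defining $\theta(x_{ik},\mu_k)$ and $\theta(x_i,\mu)$ may both be taken over $[t_i/2,1]$. On this interval, $b_\epsilon(x_{ik},\mu_k)\to b_\epsilon(x_i,\mu)$ uniformly in $\epsilon$, and the claim follows.

For $i\notin I$ and large $k$, we may now replace $x_{ik}$ by a fixed point of $E$ without changing $\sum_iu_{ik}\delta_{x_{ik}}$. After normalizing the weights, we have lifted the sequence $\rho(\mu_k)$ to a convergent sequence in $E^n\times\Delta^{n-1}$ whose limit represents $\rho(\mu)$. Since $E^n\times\Delta^{n-1}\to\cP_n(E)$ is continuous, we conclude that $\rho(\mu_k)\to\rho(\mu)$.
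\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $f:E\to B$ have metric source. The identity and $\rho$ are continuous maps in opposite directions between $\cP_n(E)$ and $\cP_n(E)_{\mathrm{LP}}$, and neither enlarges supports. Thus a continuous map $\sigma$ with $\supp\sigma(b)\subseteq f^{-1}(b)$ exists for one topology if and only if one exists for the other.

If $X$ is metrizable, then the supremum metric induces the compact-open topology on its free and based path spaces. The second claim is therefore a special case of the first.
\end{proof}

\end{document}
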